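\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\theoremstyle{definition}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\cP{\mathcal P}
\def\fp{\mathfrak p}

\usepackage{hyperref}

\begin{document}

\title[Bouw--M\"oller surfaces with non-periodic directions]{Bouw--M\"oller surfaces with non-periodic directions in the trace field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arnoux and Schmidt proved that the surface glued from two regular $q$-gons has non-periodic directions of vanishing SAF-invariant exactly when its trace field has degree greater than $2$. This is the case $m=2$ of a question about Veech surfaces whose group is commensurable to the triangle group of signature $(m,n,\infty)$. We prove the same criterion whenever $m$ and $n$ have different $2$-adic valuations or have greatest common divisor $2$, apart from nine explicit sequences of pairs. The proof rests on an invariant modulo $2$ that is built from a derivation. Using ideal classes, we further show that such directions exist for a set of pairs $(m,n)$ of density one. An appendix supplies the class number estimate that we need.
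\end{abstract}

\maketitle

\section{Introduction}
On a translation surface whose Veech group is a lattice, each direction of linear flow is either uniquely ergodic or parabolic \cite{V}. In the second case the surface splits into cylinders of commensurable moduli. The dichotomy does not say which directions are which. A parabolic direction must have vanishing SAF-invariant, and by Calta and Smillie \cite{CS} the directions that pass this test form a projective line over the trace field. If this field has degree at most two, then all of them are parabolic \cite{GJ,Mc}. Arnoux and Schmidt \cite{AS} showed that for Veech's polygon surfaces $\mathcal V_q$ this always fails in higher degree. They presumed that it fails for every Veech surface of cubic or higher trace field.

Among the primitive Veech surfaces listed in McMullen's survey \cite{Mc2}, all those of trace field degree greater than two have group commensurable to a triangle group of signature $(m,n,\infty)$. Conversely, every such signature occurs, by Bouw and M\"oller \cite{BM} and Hooper \cite{H}. The surfaces $\mathcal V_q$ account for $m=2$. Calta and Schmidt \cite{CSch} confirmed the presumption for certain further pairs $(m,n)$, recalled in Subsection~\ref{subEarlier}. They also reported that Ward's surfaces \cite{Wa}, for which one of the indices is $3$, resisted their search. Here we confirm the presumption for almost all pairs, and for almost all of Ward's surfaces.

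\subsection{Results}
Let $m,n\ge 2$ be integers, not both equal to $2$. We say that a Veech surface is {\em of type} $(m,n)$ if its Veech group is commensurable, up to conjugation, to the triangle group of signature $(m,n,\infty)$. We write $v_2$ for the $2$-adic valuation.

\begin{defin}\label{defExc}
A pair is {\em exceptional} if, up to order, it is of one of the forms
\begin{itemize}
\item[(i.)] $(2^k,n)$ with $k\ge 2$ and $n\in\{3,5,6,9,10,18\}$;
\item[(ii.)] $(2^kn,n)$ with $k\ge1$, $n\in\{3,5,9\}$ and $2^k\equiv\pm1 \bmod n$.
\end{itemize}
\end{defin}

\begin{thm}\label{main}
Suppose that $v_2(m)\ne v_2(n)$ or that $\gcd(m,n)=2$, and that $(m,n)$ is not exceptional. On a Veech surface of type $(m,n)$, all directions of vanishing SAF-invariant are parabolic if and only if the trace field has degree at most two. This happens exactly when $\{m,n\}=\{2,q\}$ with $q\in\{3,4,5,6,8,10,12\}$.
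\end{thm}

Every pair $(2,q)$ satisfies the hypotheses, so the statement contains the main theorem of \cite{AS}. More than two thirds of all pairs satisfy them. In particular, Ward's surface of type $(m,3)$ has non-periodic directions of vanishing SAF-invariant for every even $m$ not of the form $2^k$ or $3\cdot 2^k$.

The next two results put no condition on the $2$-adic valuations. Prime divisors are always counted without multiplicity.

\begin{thm}\label{thmGcd}
Suppose that neither $m$ nor $n$ is a prime power. If $\gcd(m,n)$ has at most one prime divisor, or if $mn$ has at least five odd prime divisors, then every Veech surface of type $(m,n)$ has non-parabolic directions of vanishing SAF-invariant.
\end{thm}

\begin{thm}\label{thmDensity}
Suppose that $n$ has $t\ge5$ odd prime divisors, and let $m$ be arbitrary. Order the directions of vanishing SAF-invariant on a Veech surface of type $(m,n)$ by height, as in Subsection~\ref{subPID}. Then the parabolic ones have upper density at most $2^{-(t^2-5t+2)/2}$.
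\end{thm}

\begin{cor}\label{corAlmostAll}
The number of pairs with $m,n\le T$ for which all directions of vanishing SAF-invariant are parabolic is
\[ O\big(\,T^2(\log\log T)^6/(\log T)^2\,\big)\,.\]
Moreover, for each $\varepsilon>0$ there is a set of $n$ of density one such that, for every $m$, the parabolic directions have upper density less than $\varepsilon$ among the directions of vanishing SAF-invariant.
\end{cor}

\begin{rem}
The Hecke groups become dihedral modulo $2$, and this disposes of all but finitely many of the $\mathcal V_q$. A general triangle group does not become dihedral, and no quadratic form in the usual sense is preserved. The new point in Theorem~\ref{main} is that a quadratic form is preserved once it is corrected by a term involving a derivation; see Lemma~\ref{lemInv}. The new point in Theorem~\ref{thmGcd} is that $2\cos(\pi/m+\pi/n)$ satisfies a quadratic equation of unit discriminant over the natural ring of definition of the group. Theorem~\ref{thmDensity} combines the class number restriction of \cite{AS} with the classical theory of central class fields.

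We do not prove the presumption of Arnoux and Schmidt in full, even for triangle groups. Subsection~\ref{subLeft} describes what is left.
\end{rem}

\subsection{Outline}
Section~\ref{secBack} collects the results that we quote. In Section~\ref{secNorm} we fix matrices for the triangle groups and turn the problem into one about cusps. Section~\ref{secTwo} studies these groups modulo $2$ and proves Theorem~\ref{main}, using in one case the construction of Calta and Schmidt recalled in Section~\ref{secSpecial}. The other results are proved in Section~\ref{secClass}. The Appendix treats class numbers of real abelian fields.

\section{Background}\label{secBack}

\subsection{Veech surfaces and their directions}
The {\em Veech group} of a translation surface consists of the derivatives of its orientation-preserving affine diffeomorphisms. The surface is a {\em Veech surface} if this Fuchsian group is a lattice. We record the direction of a vector $(p,q)$ by $p/q\in\R\cup\{\infty\}$, so that matrices act on directions by M\"obius transformations. On a Veech surface the periodic directions are the parabolic ones, and these are the {\em cusps} of the Veech group, that is, its parabolic fixed points \cite{V}. Commensurable groups have the same cusps.

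The {\em SAF-invariant} of a direction is $\sum l_i\wedge t_i\in\R\wedge_\Q\R$, where the $l_i$ and $t_i$ are the lengths and translations of the interval exchange induced on a full transversal. It vanishes in periodic directions, and its vanishing is preserved by the action of $\mathrm{GL}(2,\R)$.

\subsection{Fields}
The {\em trace field} of a Veech surface is generated by the traces of its Veech group. By Kenyon and Smillie \cite{KS}, the trace of any one hyperbolic element already generates it. It therefore equals the {\em invariant trace field}, generated by the traces of squares, which depends only on the commensurability class of the group \cite{H,MR}. We use the following two theorems.

\begin{thm}[Calta--Smillie \cite{CS}]\label{thmCS}
If $0$, $1$ and $\infty$ are directions of vanishing SAF-invariant on a Veech surface of trace field $K$, then the set of all such directions is $K\cup\{\infty\}$.
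\end{thm}

\begin{thm}[Gutkin--Judge \cite{GJ}, McMullen \cite{Mc}]\label{thmQuad}
On a Veech surface whose trace field has degree at most two, every direction of vanishing SAF-invariant is parabolic.
\end{thm}

\subsection{Earlier work on cusps of triangle groups}\label{subEarlier}
The Hecke groups, of signature $(2,q,\infty)$, were studied by Leutbecher \cite{Leu}. Reduction modulo $2$ was applied to them by Borho and Rosenberger \cite{BR} and by Wolfart \cite{W}. That line of work is completed by the following result.

\begin{thm}[Arnoux--Schmidt \cite{AS}]\label{thmAS}
All directions of vanishing SAF-invariant on $\mathcal V_q$, which is of type $(2,q)$, are parabolic if and only if the trace field has degree at most two, that is, if and only if $q\in\{3,4,5,6,8,10,12\}$.
\end{thm}

More recently, Calegari \cite{Ca}, answering questions of McMullen, computed the congruence closures of the Veech groups of the regular polygons. Winsor \cite{Wi} showed that for $q=18$ the directions of vanishing SAF-invariant fall into infinitely many orbits. Both papers concern the case $m=2$.

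For other signatures, Calta and Schmidt \cite{CSch} found non-parabolic directions of vanishing SAF-invariant in three situations:
\begin{itemize}
\item when $m,n$ are even, $v_2(m)\ne v_2(n)$ and $\gcd(m,n)>2$;
\item when $m$ is a power of two and $n$ is odd and not of the form $2^f+1$;
\item for certain odd $m=n$.
\end{itemize}
They also noted that a class number greater than one gives an obstruction, as in \cite{AS}.

\section{Normalized triangle groups}\label{secNorm}

\subsection{Generators}
Fix $(m,n)$, and set
\[ \zeta=e^{i\pi/m},\qquad \xi=e^{i\pi/n},\qquad a=\zeta+\zeta^{-1},\qquad b=\xi+\xi^{-1}\,.\]
Let $G$ be the group generated by
\[ B=\begin{pmatrix}a&-1\\1&0\end{pmatrix}\quad\text{and}\quad C=\begin{pmatrix}-b&-1\\1&0\end{pmatrix}.\]
These are rotations of the upper half-plane of orders $m$ and $n$, about $\zeta$ and $-\xi^{-1}$ respectively, and $BC^{-1}$ is the translation by $a+b$. Thus $G$ is the triangle group of signature $(m,n,\infty)$, and its cusps form the single orbit $G\cdot\infty$. Conjugation by $x\mapsto -x$ exchanges the roles of $m$ and $n$.

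We work with the rings
\[ R=\Z[a^2,ab,b^2]\ \subset\ S=\Z[a,b]\,.\]
The invariant trace field of $G$ is the fraction field $K=\Q(a^2,ab,b^2)$ of $R$; see \cite{H,MR}. Put
\[ \cP=(a+b)K\cup\{\infty\}\,.\]
Since $a(a+b)$, $b(a+b)$ and $(a+b)^2$ lie in $K$, the set $\cP$ contains $aK+bK$ and is preserved by $G$.

\begin{lem}\label{lemDict}
A Veech surface of type $(m,n)$ has trace field $K$. After applying an element of $\mathrm{GL}(2,\R)$, its parabolic directions are the cusps of $G$, and its directions of vanishing SAF-invariant are the points of $\cP$.
\end{lem}

\begin{proof}
We may assume that the Veech group is commensurable to $G$ itself. It then has the same cusps and the same invariant trace field as $G$. The points $\infty$, $0=B^{-1}\cdot\infty$ and $a+b$ are cusps. Divide all directions by $a+b$ and apply Theorem~\ref{thmCS}.
\end{proof}

Our task is therefore to find points of $\cP$ that are not cusps of $G$.

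\subsection{Cyclotomic preliminaries}
For $k$ prime to $2mn$, let $\sigma_k$ be the automorphism of $\Q(\zeta,\xi)$ that raises roots of unity to the $k$th power. Write $m'$ and $n'$ for the odd parts of $m$ and $n$.

\begin{lem}\label{lemUnits}
If $n$ is not a prime power, then $\xi-\xi^{-1}$ is a unit. If $n$ is neither $2$ nor twice a prime power, then $b$ is a unit. The same holds for $m$, $\zeta$ and $a$.
\end{lem}

\begin{proof}
If $\eta$ is a root of unity whose order has at least two prime divisors, then $1-\eta$ is a unit. Apply this to $\xi^2$, of order $n$, and to $-\xi^2$. The latter has order $2n$, $n/2$ or $n$, according as $v_2(n)$ is $0$, $1$ or larger.
\end{proof}

\begin{lem}\label{lemModTwo}
Suppose that $v_2(m)\ge v_2(n)$, and let $\fp$ be a maximal ideal of $S$ containing $2$. Then
\begin{itemize}
\item[(i.)] $a\in\fp$ if and only if $m'=1$, and $b\in\fp$ if and only if $n'=1$;
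\item[(ii.)] $a+b\in\fp$ if and only if $m=2^jn$ for some $j\ge0$ with $2^j\equiv\pm1\bmod n'$.
\end{itemize}
\end{lem}

\begin{proof}
Reduce modulo a prime of $\Z[\zeta,\xi]$ above $\fp$. The images $\bar\zeta$ and $\bar\xi$ have orders $m'$ and $n'$, which gives (i). We have $\bar a=\bar b$ if and only if $\bar\xi=\bar\zeta^{\pm1}$. This forces $m'=n'$, hence $m=2^jn$ and $\xi=\zeta^{2^j}$, and (ii) follows.
\end{proof}

\begin{lem}\label{lemRho}
Suppose that $v_2(m)>v_2(n)$, or that $v_2(m)=v_2(n)$ and $\gcd(m,n)=2$. Then $S$ has an automorphism $\rho$ with $\rho(a)=-a$ and $\rho(b)=b$.
\end{lem}

\begin{proof}
In the first case $\gcd(2m,2n)$ divides $m$, so there is a $k$ with $k\equiv m+1\bmod 2m$ and $k\equiv1\bmod 2n$. In the second case $\gcd(2m,2n)=4$ divides $m-2$, so there is a $k$ with $k\equiv m-1\bmod 2m$ and $k\equiv 1\bmod 2n$. As $m$ is even, $k$ is prime to $2mn$. In both cases $\sigma_k$ fixes $\xi$ and sends $\zeta$ to $-\zeta^{\pm1}$.
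\end{proof}

\section{Applying reduction modulo two}\label{secTwo}

There are two cases, according to whether $ab(a+b)$ is prime to $2$. By Lemma~\ref{lemModTwo} it usually is, and we begin with that case.

\subsection{A differential invariant}

\begin{prop}\label{propGeneric}
Suppose that $(m,n)$ is as in Lemma~\ref{lemRho}, and let $\fp$ be a maximal ideal of $S$ containing $2$. If $r,s\in\Z[a^2,b^2]$ satisfy
\begin{equation}\label{eqCrit}
1+a^2(r^2+r)+b^2(s^2+s)\in\fp\,,
\end{equation}
then $x=ar+bs$ lies in $\cP$ and is not a cusp of $G$. Such $r$ and $s$ exist whenever $ab(a+b)\notin\fp$.
\end{prop}

We deduce this from two lemmas. Every element of $S$ can be written as $u=u_0+au_1$ with $u_0,u_1\in\Z[a^2,b]$. With $\rho$ as in Lemma~\ref{lemRho}, the formula
\[ \partial u=\frac{u-\rho(u)}{2}=au_1\]
thus defines an additive map $\partial\colon S\to S$. It satisfies $\partial a=a$ and $\partial b=0$.

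\begin{lem}\label{lemDer}
The map $\partial$ induces a derivation of $S/2S$. In particular, $\partial(u^2v)\equiv u^2\,\partial v\bmod 2S$ for all $u,v\in S$.
\end{lem}

\begin{proof}
By additivity, $\partial$ preserves $2S$. Substituting $\rho=1-2\partial$ in $\rho(uv)=\rho(u)\rho(v)$ gives
\[ \partial(uv)=u\,\partial v+v\,\partial u-2\,\partial u\,\partial v\,.\qedhere\]
\end{proof}

Define $Q\colon (S/2S)^2\to S/2S$ by
\[ Q(p,q)=p^2+b\,pq+q^2+(a+b)\,\partial(pq)\,.\]

\begin{lem}\label{lemInv}
The function $Q$ is invariant under the linear action of $G$. Moreover, $Q(up,uq)=u^2\,Q(p,q)$ for all $u\in S$.
\end{lem}

\begin{proof}
The second statement follows from Lemma~\ref{lemDer}. Modulo $2$, each generator of $G$ acts by $(p,q)\mapsto(cp+q,\,p)$, with $c=a$ for $B$ and $c=b$ for $C$. By Lemma~\ref{lemDer} again,
\[
\begin{aligned}
Q(cp+q,\,p)&=c^2p^2+q^2+bc\,p^2+b\,pq+p^2+(a+b)\big(p^2\,\partial c+\partial(pq)\big)\\
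&=Q(p,q)+p^2\,\big(c^2+bc+(a+b)\,\partial c\big)\,.
\end{aligned}
\]
The last factor is $2b^2$ for $c=b$, and $2a(a+b)$ for $c=a$. Both vanish modulo $2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propGeneric}]
Suppose that $x\in S$ is a cusp. Then $x=p/q$, where $(p,q)$ is the first column of an element of $G$. Lemma~\ref{lemInv} gives
\[ 1=Q(1,0)=Q(p,q)=Q(qx,q)=q^2\,Q(x,1)\,.\]
Hence $Q(x,1)$ is nonzero modulo $\fp$.

Now let $x=ar+bs$ with $r,s\in\Z[a^2,b^2]$. Then $x\in\cP\cap S$ and $\partial x=ar$, so that in $S/2S$
\[ Q(x,1)=x^2+bx+1+(a+b)\,ar=1+a^2(r^2+r)+b^2(s^2+s)\,.\]
Thus \eqref{eqCrit} prevents $x$ from being a cusp.

Finally, squaring is a bijection of the finite field $S/\fp$, so $\Z[a^2,b^2]$ maps onto this field. If $ab(a+b)\notin\fp$, we can therefore choose $r$ and $s$ with
\[ ar\equiv bs\equiv (a+b)^{-1}\bmod\fp\,.\]
Then $x\equiv0$, and $Q(x,1)\equiv 1+1\equiv0\bmod\fp$.
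\end{proof}

\begin{rem}
Take $n=3$, so that $b=1$, and let $m$ be any multiple of $10$. The golden ratio $s=2\cos\pi/5$ lies in $\Z[a^2]$, and $1+s^2+s=2s+2$. Taking $r=0$ shows that the golden ratio is a non-periodic direction of vanishing SAF-invariant on each of these Ward surfaces, normalized as in Lemma~\ref{lemDict}.
\end{rem}

\begin{rem}
When $a=0$, the derivation vanishes and $Q$ is the quadratic form preserved by the dihedral reduction of the Hecke group. The correction term is reminiscent of the condition, expressible as a Riccati equation, by which Baum and Sweet \cite{BS} characterized the power series over $\F_2$ whose partial quotients all have degree one.

The assumption $ab(a+b)\notin\fp$ cannot simply be dropped. The exceptional pairs $(4,3)$, $(6,3)$ and $(4,6)$ have quadratic trace field, so for them every point of $\cP$ is a cusp.
\end{rem}

\subsection{Cyclic and dihedral reductions}
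When $a$ or $a+b$ is not prime to $2$, the counting argument of Borho and Rosenberger \cite{BR} applies. Calta and Schmidt \cite{CSch} used it at a single prime above $2$. Using all of these primes together leaves fewer exceptions.

\begin{prop}\label{propDihedral}
Suppose that $v_2(m)\ge v_2(n)$ and $n'>1$. Suppose also that $m$ is a power of two, or that $m=2^jn$ with $2^j\equiv\pm1\bmod n'$. If every point of $\cP$ is a cusp of $G$, then $n'\in\{3,5,9\}$.
\end{prop}

\begin{proof}
Let $\bar S$ be the quotient of $S$ by the radical of $2S$. It is a finite product of finite fields of characteristic two. In each factor, $C$ has the distinct eigenvalues $\bar\xi^{\pm1}$, of order $n'$. Hence $C^{n'}=1$ over $\bar S$.

Let $e=(1,0)\in\bar S^2$. By Lemma~\ref{lemModTwo}, either $a=b$ or $a=0$ in $\bar S$. In the first case $B=C$. In the second, $BCB^{-1}=C^{-1}$ and $Be=C^{-1}e$. In both cases the $G$-orbit of $e$ is $\{C^ie\}$, which has at most $n'$ elements.

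Suppose that $x\in S$ is a cusp, and write $x=p/q$ with $(p,q)$ the first column of an element of $G$. Then $q$ divides $p$, hence divides the determinant, and so $q$ is a unit of $S$. The image of $(p,q)$ in $\bar S^2$ is therefore different from $e$, and it determines the image of $x$ in $\bar S$. Thus the cusps in $S$ have at most $n'-1$ images in $\bar S$.

On the other hand, $b$ is invertible in $\bar S$, and $R$ maps onto $\bar S$ because squaring is a bijection of $\bar S$. So the subset $bR$ of $\cP\cap S$ maps onto $\bar S$. Composing the $\sigma_k$ with a fixed reduction map gives homomorphisms $\bar S\to\overline{\F}_2$ that send $b$ to each of the $\phi(n')/2$ distinct values $\bar\xi^k+\bar\xi^{-k}$. Hence $\dim_{\F_2}\bar S\ge\phi(n')/2$. If every point of $\cP$ is a cusp, then
\begin{equation}\label{eqCount}
2^{\phi(n')/2}\le n'-1\,.
\end{equation}
Since $\phi(n')\ge\sqrt{n'}$ for odd $n'$, this forces $n'<256$, and then $\phi(n')<16$. So $n'\in\{3,5,7,9,11,13,15,21\}$, and of these only $3$, $5$ and $9$ satisfy \eqref{eqCount}.
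\end{proof}

\subsection{Proof of Theorem~\ref{main}}
If $m=2$ or $n=2$, the result is Theorem~\ref{thmAS} together with Lemma~\ref{lemDict}. Suppose that $m,n>2$, and order the pair so that $v_2(m)\ge v_2(n)$. We show that $\cP$ contains a point that is not a cusp. Theorem~\ref{thmQuad} then shows that $K$ has degree greater than two, and the theorem follows.

The pair is as in Lemma~\ref{lemRho}. Fix a maximal ideal $\fp$ of $S$ containing $2$. If $ab(a+b)\notin\fp$, then Proposition~\ref{propGeneric} applies. Otherwise there are three cases.

Suppose that $n$ is odd. By Lemma~\ref{lemModTwo}, either $m=2^k$ with $k\ge2$, or $m=2^kn$ with $k\ge1$ and $2^k\equiv\pm1\bmod n$. As the pair is not exceptional, $n\notin\{3,5,9\}$, and Proposition~\ref{propDihedral} applies.

Suppose that $\gcd(m,n)=2$. Then $v_2(n)=1$, so $n=2n'$ with $n'>1$. Since $m'$ and $n'$ are coprime, Lemma~\ref{lemModTwo} shows that $m$ is a power of two. As the pair is not exceptional, $n'\notin\{3,5,9\}$, and Proposition~\ref{propDihedral} again applies.

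In the remaining case $m$ and $n$ are even, $\gcd(m,n)>2$ and $v_2(m)\neq v_2(n)$. This is covered by Lemma~\ref{lemSpecial} below. \qed

\section{Special affine pseudo-Anosov diffeomorphisms}\label{secSpecial}

A hyperbolic element of $G$ with a fixed point in $\cP$ has a power in the Veech group. This power is the derivative of a {\em special} affine pseudo-Anosov diffeomorphism, that is, one whose invariant directions have vanishing SAF-invariant. The following construction is due to Calta and Schmidt, with the field computation due to Hooper \cite{H}. We include the short proof.

\begin{lem}[Calta--Schmidt \cite{CSch}]\label{lemSpecial}
Suppose that $m$ and $n$ are even, that $v_2(m)\ne v_2(n)$, and that $g=\gcd(m,n)>2$. Then the point $1$ lies in $\cP$ and is fixed by a hyperbolic element of $G$. In particular, it is not a cusp.
\end{lem}

\begin{proof}
The elements $B^{m/2}$ and $C^{n/2}$ are half-turns about two distinct points of the unit circle. Their product is hyperbolic and fixes $\pm1$. In a Fuchsian group, no hyperbolic fixed point is a cusp.

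It remains to show that $a+b\in K$. If $\sigma_k$ fixes $K$, then it sends $(a,b)$ to $\pm(a,b)$. The minus sign would give $k\equiv m\pm1\bmod 2m$ and $k\equiv n\pm1\bmod 2n$, and so $m-n\equiv0$ or $\pm2\bmod 2g$. But exactly one of $m/g$ and $n/g$ is even, so $m-n\equiv g\bmod 2g$. This is impossible when $g>2$.
\end{proof}

\section{Class number restriction}\label{secClass}

\subsection{The ring must be principal}\label{subPID}
Suppose that $b$ is a unit. Then $b^2$ is a unit of $R$. The coordinate $y=bx$ identifies $\cP$ with $K\cup\{\infty\}$, and we define the {\em height} of a direction $x$ to be the Weil height of $y$. Let $\mathcal O$ be the ring of integers of $K$, and $h$ its class number.

\begin{prop}\label{propPID}
Suppose that $b$ is a unit. Then the cusps of $G$ have upper density at most $1/h$ in $\cP$. If every point of $\cP$ is a cusp, then $R=\mathcal O$ and $h=1$.
\end{prop}

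\begin{proof}
In the coordinate $y$, the generators $B$ and $C$ act by the matrices
\[ \begin{pmatrix}ab&-b^2\\1&0\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}-b^2&-b^2\\1&0\end{pmatrix},\]
which lie in $\mathrm{GL}(2,R)$. A finite cusp is therefore of the form $y=p/q$ with $pR+qR=R$. For such $y$, the fractional ideal $R+yR=q^{-1}R$ is principal, and so is $\mathcal O+y\mathcal O$. By Schanuel's theorem \cite{Sch}, when the points $y\in K$ are ordered by height, the ideals $\mathcal O+y\mathcal O$ are equidistributed among the $h$ ideal classes. This gives the first statement.

If every $y\in K$ is a cusp, then every ideal of $R$ with two generators is principal. By induction so is every finitely generated ideal, and $R$ is a principal ideal domain. In particular $R$ is integrally closed, so $R=\mathcal O$ and $h=1$.
\end{proof}

\subsection{A quadratic equation of unit discriminant}
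Put
\[ \theta=\zeta\xi+\zeta^{-1}\xi^{-1}\quad\text{and}\quad\theta'=\zeta\xi^{-1}+\zeta^{-1}\xi\,.\]

\begin{lem}\label{lemEtale}
Suppose that neither $m$ nor $n$ is a prime power. Then $\theta-\theta'$ is a unit. If $h=1$, then $\theta\in\mathcal O$.
\end{lem}

\begin{proof}
We have $\theta-\theta'=(\zeta-\zeta^{-1})(\xi-\xi^{-1})$, which is a unit by Lemma~\ref{lemUnits}. The numbers $\theta$ and $\theta'$ are the roots of
\[ X^2-ab\,X+(a^2+b^2-4)\in R[X]\,,\]
so this polynomial has unit discriminant. Hence $K(\theta)/K$ is unramified at all finite places. It is also unramified at the infinite places, since $K(\theta)$ is totally real. A field of class number one has no unramified quadratic extension.
\end{proof}

\begin{lem}\label{lemNotInR}
Suppose that neither $m$ nor $n$ is a prime power, and that $\gcd(m,n)$ has at most one prime divisor. Then $\theta\notin R$.
\end{lem}

\begin{proof}
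Choose a prime $\ell$ such that $\gcd(m,n)$ is a power of $\ell$, possibly $\ell^0$. Let $m_1$ and $n_1$ be the largest divisors of $2m$ and $2n$ that are prime to $\ell$. Then $\gcd(m_1,n_1)\le2$, so there is an integer $k$ with
\[ k\equiv1\bmod m_1,\qquad k\equiv-1\bmod n_1,\qquad k\equiv 1\bmod\ell\,.\]
This $k$ is prime to $2mn$. The roots of unity $\zeta^{k-1}$ and $\xi^{k+1}$ have $\ell$-power order. Modulo any prime of $\Z[\zeta,\xi]$ above $\ell$, we therefore have $\sigma_k(\zeta)\equiv\zeta$ and $\sigma_k(\xi)\equiv\xi^{-1}$. It follows that $\sigma_k(u)\equiv u$ for all $u\in R$, whereas $\sigma_k(\theta)\equiv\theta'$. Since $\theta-\theta'$ is a unit, $\theta$ is not in $R$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmGcd}}
Suppose first that both $m$ and $n$ are twice a prime power. Both of these primes are odd, because neither $m$ nor $n$ is a prime power. The hypothesis then forces $\gcd(m,n)=2$, so the two primes are distinct. Lemma~\ref{lemModTwo} shows that $ab(a+b)$ is prime to $2$, and Proposition~\ref{propGeneric} applies.

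Otherwise, by Lemma~\ref{lemUnits} and symmetry, we may assume that $b$ is a unit. Suppose that every point of $\cP$ is a cusp. By Proposition~\ref{propPID} and Lemma~\ref{lemEtale}, we have $h=1$ and $\theta\in\mathcal O=R$. If $\gcd(m,n)$ has at most one prime divisor, this contradicts Lemma~\ref{lemNotInR}.

Now suppose that $mn$ has at least five odd prime divisors. The field $K$ contains
\[ a^2-2=2\cos\frac{2\pi}m\,,\qquad b^2-2=2\cos\frac{2\pi}n\,,\qquad \theta^2-2=2\cos\Big(\frac{2\pi}m+\frac{2\pi}n\Big)\,.\]
As $m,n>2$, an automorphism fixing these three numbers either fixes both $\zeta^2$ and $\xi^2$, or inverts both. Hence $K$ contains $\cos 2\pi/N$, where $N$ is the least common multiple of $m$ and $n$. By Theorem~\ref{thmClass} of the Appendix, $h$ is even. This is again a contradiction. \qed

\subsection{Proofs of Theorem~\ref{thmDensity} and Corollary~\ref{corAlmostAll}}
If $n$ has $t\ge5$ odd prime divisors, then $b$ is a unit by Lemma~\ref{lemUnits}. Since $K$ contains $\cos2\pi/n$, Theorem~\ref{thmClass} gives $h\ge2^{(t^2-5t+2)/2}$. Theorem~\ref{thmDensity} now follows from Proposition~\ref{propPID}.

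For fixed $j\ge1$, the number of integers up to $T$ with at most $j$ prime divisors is $O(T(\log\log T)^{j-1}/\log T)$; see \cite{HR}. Summing over the power of two dividing the integer, we obtain the same bound for integers with at most $j$ odd prime divisors. If all directions of vanishing SAF-invariant are parabolic, then by Theorem~\ref{thmDensity} each of $m$ and $n$ has at most four odd prime divisors. This gives the first statement of the corollary. For the second, choose $j\ge 5$ with $2^{-(j^2-5j+2)/2}<\varepsilon$, and take those $n$ having more than $j$ odd prime divisors. \qed

\subsection{What remains}\label{subLeft}
A pair escapes Theorems~\ref{main}, \ref{thmGcd} and \ref{thmDensity} only if it is exceptional, or if all of the following hold:
\begin{itemize}
\item[(i.)] $v_2(m)=v_2(n)$ and $\gcd(m,n)\ne2$;
\item[(ii.)] one of $m,n$ is a prime power, or $\gcd(m,n)$ has at least two prime divisors;
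\item[(iii.)] each of $m$ and $n$ has at most four odd prime divisors.
\end{itemize}
Some of these pairs are settled by Proposition~\ref{propDihedral}. Those with $m=n$ are settled by Theorem~\ref{thmAS}, since $G$ then has index two in a Hecke group. Infinitely many pairs remain. For Ward's surfaces of types $(3,7)$ and $(3,9)$, for instance, $R$ is the ring of integers of a cubic field of class number one in which $2$ is unramified, and none of our arguments applies. We do not know whether these two surfaces have non-periodic directions of vanishing SAF-invariant.

\section*{Appendix: Class Numbers of Real Abelian Fields}

Real cyclotomic fields whose conductor has many prime divisors have large class groups. This was studied by Cornell and Rosen \cite{CR}, and the method of central extensions is treated by Fr\"ohlich \cite{F}. We claim no novelty for the following estimate, but prove it in the form that we use.

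\begin{thm}\label{thmClass}
Let $N$ have $t\ge5$ odd prime divisors, and put $s=(t^2-5t+2)/2$. If $K$ is a real abelian number field containing $\cos2\pi/N$, then $2^s$ divides the class number of $K$.
\end{thm}

Let $p_1,\dots,p_t$ be the odd prime divisors of $N$, and put $p_i^*=(-1)^{(p_i-1)/2}p_i$. Let $k$ be the maximal real subfield of $\Q(\sqrt{p_1^*},\dots,\sqrt{p_t^*})$. It is contained in $K$, and is unramified outside the $p_i$. The group $V=\mathrm{Gal}(k/\Q)$ is a vector space over $\F_2$. Its dimension is $t-1$ if some $p_i^*$ is negative, and $t$ otherwise. Let $\iota_i\in V$ generate the inertia group at $p_i$. The $\iota_i$ span $V$.

Recall that $H^2(V,\F_2)$, the group of classes of central extensions of $V$ by $\F_2$, is the space of quadratic forms on $V$. In the extension $V_\varphi$ attached to a form $\varphi$, the square of any lift of $v\in V$ is $\varphi(v)$, and commutators are given by the polar form of $\varphi$. Let $\Phi$ be the space of forms $\varphi$ that vanish at every $\iota_i$, and whose inflation to $H^2(\Q,\F_2)=\mathrm{Br}(\Q)[2]$ is zero.

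\begin{lem}\label{lemDim}
We have $\dim\Phi\ge s$, and $\dim\Phi\ge s+t$ if all $p_i^*$ are positive. No nonzero element of $\Phi$ has zero polar form.
\end{lem}

\begin{proof}
An inflated class is locally trivial at the real place, because $k$ is real. It is locally trivial at each prime other than the $p_i$, because $k$ is unramified there. The classes of $\mathrm{Br}(\Q)[2]$ supported at the $p_i$ form a space of dimension $t-1$. Thus $\Phi$ has codimension at most $2t-1$ in a space of dimension $\binom t2$, or of dimension $\binom{t+1}2$ if all $p_i^*$ are positive. This gives the bounds. A form with zero polar form is additive, and so is zero if it vanishes at all $\iota_i$.
\end{proof}

\begin{lem}\label{lemLift}
For $\varphi\in\Phi$, the map $\mathrm{Gal}(\overline\Q/\Q)\to V$ lifts to a homomorphism $f$ into $V_\varphi$ that is unramified at all primes other than the $p_i$. If some $p_i^*$ is negative, then $f$ can also be taken trivial on complex conjugation.
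\end{lem}

\begin{proof}
A lift exists because the inflation of $\varphi$ vanishes, and it may be multiplied by any quadratic character. At a prime $\ell$ different from the $p_i$ there is an unramified local lift, and $f$ differs from it by a quadratic character of $\Q_\ell^\times$. For all but finitely many $\ell$ this character is unramified. The restrictions of these characters to the $\Z_\ell^\times$ thus combine to give a quadratic Dirichlet character. Multiplying $f$ by it removes the ramification at all such $\ell$.

Complex conjugation is trivial in $V$, so $f$ sends it into the central subgroup $\F_2$. If $p_i^*<0$, we may multiply $f$ by the character of $\Q(\sqrt{p_i^*})$ to make this value trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmClass}]
Choose a basis $\varphi_1,\dots,\varphi_u$ of $\Phi$, and lifts $f_j$ as in Lemma~\ref{lemLift}. Let $E'$ be the fixed field of their common kernel. The group $\mathrm{Gal}(E'/\Q)$ maps onto $V$, and it embeds in the central extension of $V$ by $\F_2^u$ defined by the $\varphi_j$. By Lemma~\ref{lemDim} the polar forms of the $\varphi_j$ are linearly independent, so the commutators span $\F_2^u$. Hence $\mathrm{Gal}(E'/k)=\F_2^u$ is central and is the commutator subgroup. In particular, $k$ is the largest subfield of $E'$ that is abelian over $\Q$.

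Complex conjugation lies in the central subgroup $\mathrm{Gal}(E'/k)$. Its fixed field $E$ is therefore totally real and Galois over $\Q$. If some $p_i^*$ is negative then $E=E'$, and in any case $[E':E]\le2$. By Lemma~\ref{lemDim}, the degree $[E:k]$ is a multiple of $2^s$. As $K$ is abelian over $\Q$, we have $E\cap K=k$. So $EK/K$ is abelian of degree $[E:k]$.

It remains to check that $EK/K$ is unramified. This is clear at the infinite places and away from the $p_i$. The inertia group of $p_i$ in $\mathrm{Gal}(E'/\Q)$ is tame, hence cyclic, and is generated by a lift of $\iota_i$. Since every $\varphi_j$ vanishes at $\iota_i$, this lift has order at most two. On the other hand, since $N$ has at least two odd prime divisors, $p_i$ has the same ramification index in $\Q(\cos2\pi/N)$ as in $\Q(e^{2\pi i/N})$, and this index is even. So $p_i$ has even ramification index in $K$. By Abhyankar's lemma, $EK/K$ is unramified above $p_i$. Class field theory now gives the result.
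\end{proof}

\end{document}
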